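\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Patterns of partially VMO coefficients]
{Parabolic equations with partially VMO coefficients: which coefficients may be measurable in which variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-divergence parabolic equations in which each leading coefficient $a^{ij}$ is only measurable in a prescribed set $S_{ij}$ of variables and has small mean oscillation in the others. A combinatorial condition on the sets $S_{ij}$ is shown to govern solvability in Sobolev spaces with mixed norms. If it is violated, solvability fails for large exponents, even for coefficients arbitrarily close to the identity. If it holds, the equation is uniquely solvable for all $p,q>2$, provided that the jumps of the coefficients are below a constant independent of $p$ and $q$. For large exponents, no restriction on the jumps is needed in two space dimensions, nor for two general families of sets in every dimension. The admissible coefficients include a new class which is discontinuous in every variable.
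\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
Lu:=u_t+a^{ij}(t,x)u_{x^ix^j}+b^i(t,x)u_{x^i}+c(t,x)u=f
\end{equation}
in $L_{q,p}((0,T)\times\bR^d)=L_q((0,T);L_p(\bR^d))$. Write $x^0=t$ and attach to each entry $a^{ij}$ a set $S_{ij}\subset\{0,1,\dots,d\}$. The entry is only measurable in the variables $x^k$, $k\in S_{ij}$, and has small mean oscillation in the rest. We call $S=(S_{ij})$ a \emph{pattern}. Kim \cite{Kim} proved that \eqref{eq} is uniquely solvable for $q\ge p>2$ when $S_{11}=\{0\}$ and all other $S_{ij}=\{0,1\}$.

Our aim is to determine the patterns for which \eqref{eq} is solvable for all large exponents. Call a set $A\subset\{0,\dots,d\}$ \emph{closed} if $S_{kl}\subset A$ for all $k,l\in A\setminus\{0\}$, and let $\cl{A}$ be the smallest closed set containing $A$. We say that $S$ \emph{has feedback} if, for some pair $(i,j)$,
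\begin{equation}\label{fb}
i,j\in\cl{S_{ij}}\quad\text{and}\quad\cl{S_{ij}}\text{ has at least two elements.}
\end{equation}
The meaning is the following. The term $a^{ij}u_{x^ix^j}$ produces a disturbance depending on the variables in $S_{ij}$. Through the other coefficients it spreads to the variables in $\cl{S_{ij}}$, and under \eqref{fb} it returns to $u_{x^ix^j}$. We prove:
\begin{itemize}
\item[(i)] If $S$ has feedback, solvability fails for large exponents, even for coefficients arbitrarily close to the identity.
\item[(ii)] If $S$ has no feedback, \eqref{eq} is uniquely solvable for all $p,q>2$, provided that the jumps of $a^{ij}$ are below a constant depending only on $d$ and the ellipticity.
\item[(iii)] For $p,q>d+1$, the restriction on the jumps in (ii) can be dropped if $d\le2$, if $S_{ij}\subset\{0,i,j\}$ for all $i,j$, or if $S_{ij}\subset\{0\}\cup S_{ii}\cup S_{jj}$ for all $i,j$.
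\end{itemize}
For fixed exponents, small enough jumps are harmless under any pattern. The point of (ii) is that the bound does not depend on $p$ and $q$, which by (i) is impossible in the presence of feedback. We do not know whether the restriction can be dropped for every pattern without feedback when $d\ge3$; see Remark \ref{open}.

For example, the equation
$$
u_t+\alpha(x)u_{xx}+\beta(y)u_{yy}+\big(\mu(t,x)+\nu(t,y)\big)u_{xy}=f
$$
is solvable for all $p,q>3$ whenever it is uniformly parabolic with bounded measurable coefficients. On the other hand, for
$$
u_t+\alpha(y)u_{xx}+\beta(x)u_{yy}+\mu u_{xy}=f
$$
with a constant $\mu$, solvability for large exponents fails in general.

Let us recall the earlier results. The empty pattern corresponds to VMO coefficients \cite{BC}, and $S_{ij}=\{0\}$ to the $VMO_x$ coefficients of Krylov \cite{Kr07a,Kr07b}. One measurable spatial variable was introduced by Kim and Krylov \cite{KK1,KK2}. The most general pattern known to us is the hierarchical one of Dong \cite{D12}, where $S_{11}$ is $\{0\}$ or $\{1\}$, and otherwise $S_{ij}=\{0,\dots,\max(i,j)-1\}$. Weighted and mixed norm estimates are in \cite{DK18}, and \cite{D20} is a survey. In all these patterns there is a spatial variable in which every coefficient is regular, unless $d=1$. The first example above has no such variable.

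In the negative direction, counterexamples are known for coefficients depending arbitrarily on two spatial variables \cite{U,DK14}, and for $a^{11}(t,x^1)$ \cite{Kr16,DL}. In these settings one has solvability for $p$ near $2$; see \cite{DKr,Kr16,DL}. These examples correspond to feedback within a single entry, whereas (i) covers feedback through any number of entries. In particular, it shows that no variable can be added to any set in Dong's pattern.

For (ii), we build by induction on $d$ solutions that replace quadratic polynomials. The use of such correctors in a small-scale iteration goes back to Avellaneda and Lin \cite{AL}. For (iii), we observe that the mixed derivatives $D_{i_1}\cdots D_{i_n}u$ with distinct indices solve a triangular system of equations in divergence form. Hidden divergence structures were used in \cite{D12}, and the highest mixed derivative appears in the duality theory of Markov processes \cite{KL}. For (i), we compute the trace of the linear map that carries the Hessian of a solution from one scale to the next. The passage to small mean oscillation follows Caffarelli and Peral \cite{CP} and Dong and Kim \cite{DK18}.

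The main results are stated in section \ref{s2}. In section \ref{s3} we reduce solvability to an interior estimate. The three main theorems are proved in sections \ref{s4}, \ref{s5}, and \ref{s6}.

We use the following notation. Points of $\bR^{d+1}$ are $z=(t,x)$, and $\lambda z=(\lambda^2t,\lambda x)$. We set $Q_r(t,x)=(t,t+r^2)\times B_r(x)$ and $Q_r=Q_r(0)$. The average of $g$ over $Q$ is $(g)_Q$, and $[g]_r=(|g|^2)_{Q_r}^{1/2}$. By $u_{xx}$ we mean the Hessian in $x$, and $\bS$ is the space of symmetric $d\times d$ matrices. For a matrix-valued function $a$ we write $L_au=u_t+a^{ij}u_{x^ix^j}$. The letter $N$ denotes constants that may vary from line to line.

\section{Main results}\label{s2}

\begin{assumption}\label{A1}
The coefficients are real and measurable on $\bR^{d+1}$. There are $\delta\in(0,1)$ and $K>0$ such that
$$
a^{ij}\vartheta^i\vartheta^j\ge\delta|\vartheta|^2\quad(\vartheta\in\bR^d),\qquad |a^{ij}|\le\delta^{-1},\qquad |b^i|,|c|\le K .
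$$
\end{assumption}

We do not assume that $a^{ij}=a^{ji}$ or $S_{ij}=S_{ji}$. Thus the coefficient of $u_{x^ix^j}$ may be a sum of two functions of different variables.

For $\eps\in(0,\infty]$, let $\cA(S,\eps)$ be the set of matrices $a$ as in Assumption \ref{A1} such that each $a^{ij}$ depends only on $x^k$, $k\in S_{ij}$, and $\osc_{\bR^{d+1}}a^{ij}\le\eps$. For a class $\cA$ of matrices, we express small mean oscillation in the remaining variables as follows.

\begin{assumption}[$\cA,\gamma$]\label{A2}
There is $R_0>0$ such that, for every cylinder $Q=Q_r(z)$ with $r\le R_0$, some $\bar a\in\cA$ satisfies $(|a-\bar a|)_Q\le\gamma$.
\end{assumption}

The space $W^{1,2}_{q,p}$ consists of the functions $u$ with $u,u_x,u_{xx},u_t\in L_{q,p}$, and $W^{1,2}_p=W^{1,2}_{p,p}$. A circle, as in $\mathring W^{1,2}_{q,p}((0,T)\times\bR^d)$, indicates that $u(T,\cdot)=0$.

\begin{theorem}\label{T1}
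Let $S$ have no feedback. There is $\eps=\eps(d,\delta)>0$ with the following property. For all $p,q\in(2,\infty)$ there is $\gamma=\gamma(d,\delta,p,q)>0$ such that, under Assumptions \ref{A1} and \ref{A2} $(\cA(S,\eps),\gamma)$, for every $T\in(0,\infty)$ and $f\in L_{q,p}((0,T)\times\bR^d)$, equation \eqref{eq} has a unique solution $u\in\mathring W^{1,2}_{q,p}((0,T)\times\bR^d)$. Moreover,
\begin{equation}\label{main}
\|u\|_{W^{1,2}_{q,p}((0,T)\times\bR^d)}\le N\|f\|_{L_{q,p}((0,T)\times\bR^d)},
\end{equation}
where $N=N(d,\delta,K,p,q,R_0,T)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $S$ have feedback and let $\eps>0$. There exist a measurable matrix $a$, with $|a-I|\le\eps$ and each $a^{ij}$ depending only on $x^k$, $k\in S_{ij}$, a bounded function $f$ with compact support, and $p_*<\infty$, such that $L_au=f$ has no solution in $\mathring W^{1,2}_{q,p}((0,1)\times\bR^d)$ for any $p,q\in[p_*,\infty)$.
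\end{theorem}

The next theorem allows jumps of any size.

\begin{definition}\label{layer}
A pattern is \emph{layered} if, after a relabeling of the spatial variables, there is $m\in\{1,\dots,d\}$ such that
\begin{itemize}
\item[(i)] $S_{ii}\subset\{0\}$ or $S_{ii}=\{i\}$, for each $i\le m$;
\item[(ii)] $S_{ij}\subset\{0,i\}$ or $S_{ij}\subset\{0,j\}$, for each $i,j\le m$ with $i\ne j$;
\item[(iii)] $S_{ij}\subset\{0,\dots,\max(i,j)-1\}$ whenever $\max(i,j)>m$.
\end{itemize}
\end{definition}

The patterns of \cite{Kim} and \cite{D12} are layered with $m=1$. When $m=d$, the $i$th row of $a$ may be discontinuous in $x^i$ for every $i$.

\begin{theorem}\label{T3}
Let $S$ be layered. Then the assertion of Theorem \ref{T1} holds with $\eps=\infty$ for all $p,q\in(d+1,\infty)$. If $S_{ii}\subset\{0\}$ for all $i\le m$, it holds with $\eps=\infty$ for all $p,q\in(2,\infty)$.
\end{theorem}

\begin{corollary}\label{C}
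Assume one of the following:
\begin{itemize}
\item[(a)] $d\le2$;
\item[(b)] $S_{ij}\subset\{0,i,j\}$ for all $i,j$;
\item[(c)] $S_{ij}\subset\{0\}\cup S_{ii}\cup S_{jj}$ for all $i,j$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(1)] for all $\delta$, $a\in\cA(S,\infty)$, and $p\in(d+1,\infty)$, the operator $L_a$ maps $\mathring W^{1,2}_p((0,1)\times\bR^d)$ onto $L_p((0,1)\times\bR^d)$;
\item[(2)] $S$ has no feedback;
\item[(3)] $S$ is layered.
\end{itemize}
\end{corollary}

\begin{proof}
Theorems \ref{T3} and \ref{T2} give (3)$\Rightarrow$(1)$\Rightarrow$(2). Assume (2). Under (b), and in particular for $d=1$, conditions (i) and (ii) of Definition \ref{layer} hold with $m=d$.

Let $d\ge2$. If some spatial index belongs to no $S_{ij}$, we relabel it as $d$ and apply induction to $(S_{ij})_{i,j<d}$. So assume that every spatial index belongs to some $S_{ij}$. We show that (b) holds.

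Under (a), suppose that $2\in S_{11}$. Then $1\notin S_{11}\cup S_{22}$, since $(1,1)$ does not satisfy \eqref{fb}. Also $1\notin S_{12}\cup S_{21}$, since $(1,2)$ and $(2,1)$ do not satisfy \eqref{fb}. Thus the index $1$ does not occur, a contradiction. By symmetry $1\notin S_{22}$, and (b) follows.

Under (c), let $B=\{k\ge1:S_{kk}\ne\{k\}\}$. If $k\in B$, then $k\notin S_{kk}$ by (2). Hence $k\in S_{ii}$ for some $i\ne k$, and $i\in B$. If $B$ were nonempty, repeating this step would lead to a cycle of length at least two, and any $k$ on it would give a pair $(k,k)$ satisfying \eqref{fb}. So $B$ is empty, and (b) holds.
\end{proof}

\begin{remark}
In the plane there are therefore three kinds of admissible coefficients: those of \cite{Kim}, their variant with $S_{11}=\{1\}$, and the new kind with $m=2$. Condition (c) covers the generators of systems $dx^i_t=\sigma^{ik}(t,x_t)\,dw^k_t$ in which the $i$th row of $\sigma$ depends on a prescribed set $S_i$ of variables, so that $S_{ij}=S_i\cup S_j$. For such systems the proof above gives $m=1$. Thus Dong's hierarchical condition is necessary as well as sufficient for these patterns.
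\end{remark}

\begin{remark}\label{open}
For $d\ge3$ there are patterns without feedback that are not layered. An example is $S_{12}=\{3\}$, $S_{13}=\{2\}$, $S_{23}=\{1\}$, with the other sets empty. For such patterns we prove solvability only under the restriction $\eps=\eps(d,\delta)$ of Theorem \ref{T1}.
\end{remark}

\section{Parabolic equations in $L_{q,p}$}\label{s3}

In this section $\cA$ is a class of matrices as in Assumption \ref{A1}. We assume that it is invariant under translations, parabolic dilations, mollification, and the maps $a\mapsto(1-s)I+sa$, $0\le s\le1$. The classes $\cA(S,\eps)$ have these properties. A matrix is called smooth if all its derivatives are bounded. Let $\bR^{d+1}_+=(0,\infty)\times\bR^d$, and let $\cC$ be the set of restrictions to $\bR^{d+1}_+$ of functions in $C_0^\infty(\bR^{d+1})$. Norms without a domain are taken over $\bR^{d+1}_+$.

We consider two conditions, with constants uniform over the smooth $a\in\cA$.
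\begin{itemize}
\item[(R)] For each $p<\infty$ there is $N$ such that $\|v_{xx}\|_{L_p(Q_{1/2})}\le N\sup_{Q_1}|v|$ for all smooth $v$ on $[0,1)\times B_1$ with $L_av=0$.
\item[(E)] $\|u_{xx}\|_{L_2}\le N\|L_au\|_{L_2}$ for all $u\in\cC$.
\end{itemize}

\begin{theorem}\label{T4}
Assume {\rm(R)}. Set $p_0=2$ if {\rm(E)} holds, and $p_0=d+1$ otherwise. For all $p,q\in(p_0,\infty)$ there is $\gamma>0$ such that, under Assumptions \ref{A1} and \ref{A2} $(\cA,\gamma)$, equation \eqref{eq} is uniquely solvable in $\mathring W^{1,2}_{q,p}((0,T)\times\bR^d)$ and \eqref{main} holds. Furthermore,
\begin{equation}\label{glob}
\|u_{xx}\|_{L_p}\le N\|L_au\|_{L_p}\qquad(a\in\cA,\ u\in\cC).
\end{equation}
The dependence of $\gamma$ and $N$ on $\cA$ is only through the constants in {\rm(R)} and {\rm(E)}.
\end{theorem}

We use the Aleksandrov--Krylov maximum principle, the local maximum principle, and the Krylov--Safonov and De Giorgi--Nash H\"older estimates in their usual forms; see \cite[Chapters VI and VII]{Lie}. We also need the parabolic version \cite{Kr12} of Lin's estimate \cite{Lin}. It states that, for some $\kappa=\kappa(d,\delta)\in(0,1]$,
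\begin{equation}\label{lin}
(|w_{xx}|^\kappa)_{Q_{1/2}}^{1/\kappa}\le N(d,\delta)\|L_aw\|_{L_{d+1}(Q_1)}
\end{equation}
whenever $w\in C(\bar Q_1)\cap W^{1,2}_{d+1,\rm loc}(Q_1)$ vanishes on the parabolic boundary, which here consists of the lateral boundary and the face $t=1$.

\begin{lemma}\label{dec}
Under the assumptions of Theorem \ref{T4}, let $a\in\cA$ be smooth, $u\in C^\infty(\bar Q_1)$, and $p_1<\infty$. Then $u=v+w$ in $Q_1$, where
$$
(|w_{xx}|^\kappa)_{Q_{1/2}}^{1/\kappa}\le N\|L_au\|_{L_{p_0}(Q_1)},\qquad
\|v_{xx}\|_{L_{p_1}(Q_{1/2})}\le N\big\||L_au|+|u_{xx}|\big\|_{L_{p_0}(Q_1)} .
$$
\end{lemma}

\begin{proof}
Suppose first that (E) holds. Let $w\in\mathring W^{1,2}_2((0,1)\times\bR^d)$ solve $L_aw=I_{Q_1}L_au$. The first estimate follows from (E). The function $v=u-w$ is a smooth solution of $L_av=0$ in $Q_1$. By the local maximum principle and the Poincar\'e inequality, there is an affine function $\ell(x)$ with
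$$
\sup_{Q_{3/4}}|v-\ell|\le N\|v-\ell\|_{L_2(Q_1)}\le N\|v_{xx}\|_{L_2(Q_1)} .
$$
The second estimate now follows from (R) and a covering argument.

In the other case, let $v$ solve $L_av=0$ in $Q_1$ with $v=u$ on the parabolic boundary. The first estimate is \eqref{lin}. By the maximum principle and the Sobolev embedding, for a suitable affine $\ell(x)$,
$$
\sup_{Q_1}|v-\ell|\le\sup_{Q_1}|u-\ell|\le N\big\||u_t|+|u_{xx}|\big\|_{L_{d+1}(Q_1)} .
$$
We apply (R) again. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\omega=\omega(t)$ be a Muckenhoupt weight in $A_{p/p_0}(\bR)$. Choose $r\in(p_0,p)$ with $\omega\in A_{p/r}$. Choose $\sigma>0$ such that $\omega(E)\le N(|E|/|C|)^\sigma\omega(C)$ for parabolic cubes $C$ and sets $E\subset C$. Let $\cM$ be the maximal operator over cylinders in $\bR^{d+1}_+$, and $\cM_rg=(\cM|g|^r)^{1/r}$.

First let $u\in\cC$ vanish outside a cylinder of radius $R_0$. Then for every cylinder $Q$ there is a smooth $\bar a\in\cA$ with
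\begin{equation}\label{close}
(|a-\bar a|I_{\operatorname{supp}u})_Q\le2\gamma .
\end{equation}
Indeed, if the radius of $Q$ exceeds $R_0$, we apply Assumption \ref{A2} to the cylinder containing the support.

Put $U=|u_{xx}|$ and $F=\cM_{p_0}(L_au)$. Let $\lambda>0$, $\Lambda\ge1$, and $\eta,\gamma\in(0,1)$. Up to a null set, the bounded open set $\Omega_\lambda=\{\cM_rU>\lambda\}$ is the union of the maximal parabolic dyadic cubes $C$ contained in it. Consider such a cube $C$ that meets $\{F\le\eta\lambda\}$. Take a cylinder $Q=Q_\rho(z)\subset\bR^{d+1}_+$ of comparable size with $C\subset Q_{\rho/2}(z)$. The parent of $C$ is not contained in $\Omega_\lambda$, so $(U^r)_Q^{1/r}\le N\lambda$. By \eqref{close} and H\"older's inequality,
$$
(|L_{\bar a}u|^{p_0})_Q^{1/p_0}\le N(\eta+\gamma^\nu)\lambda,\qquad \nu=1/p_0-1/r .
$$
Lemma \ref{dec}, after scaling, and Chebyshev's inequality give
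$$
|C\cap\{U>\Lambda\lambda\}|\le N\Theta|C|,\qquad\Theta=\Lambda^{-p_1}+(\eta+\gamma^\nu)^\kappa .
$$
Summing over the cubes, we get $\omega\{U>\Lambda\lambda,\ F\le\eta\lambda\}\le N\Theta^\sigma\omega(\Omega_\lambda)$. Integration in $\lambda$ and the weighted maximal theorem yield
$$
\|U\|^p_{L_p(\omega)}\le N\Lambda^p\Theta^\sigma\|U\|^p_{L_p(\omega)}+N(\Lambda/\eta)^p\|L_au\|^p_{L_p(\omega)} .
$$
Fix $p_1>p/\sigma$. Choose $\Lambda$ large, and then $\eta$ and $\gamma$ small, to absorb the first term on the right. This gives
$$
\|u_{xx}\|_{L_p(\omega)}\le N\|L_au\|_{L_p(\omega)},
$$
where $\gamma$ and $N$ depend on $\omega$ only through a bound for its $A_{p/p_0}$ constant. For $a\in\cA$ the radius $R_0$ is arbitrary, so \eqref{glob} follows.

A partition of unity and interpolation in $x$ now give, for all $u\in\cC$,
$$
\big\||u_t|+|u_{xx}|+|u_x|\big\|_{L_p(\omega)}\le N\big\||Lu|+|u|\big\|_{L_p(\omega)} .
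$$
We use the extrapolation theorem in the form of \cite[Theorem 2.5]{DK18}. For $p',q'\in(1,\infty)$, an inequality between two functions in $L_{p'}(\omega)$, valid for all $\omega$ with $A_{p'}$ constant at most some number $K_0(p',q')$, implies the same inequality in $L_{q'}(\bR)$, with a larger constant. Apply this with $p'=p/p_0$ and $q'=q/p_0$ to the $p_0$th powers of the $L_p(\bR^d)$ norms. We obtain the last estimate with $L_{q,p}$ in place of $L_p(\omega)$.

By translation and density, this estimate holds on $(\tau,T)\times\bR^d$ for every $\tau\in[0,T)$ and $u\in\mathring W^{1,2}_{q,p}((0,T)\times\bR^d)$. In particular,
$$
\|u(\tau,\cdot)\|_{L_p(\bR^d)}^q\le N\|Lu\|^q_{L_{q,p}((0,T)\times\bR^d)}+N\int_\tau^T\|u(t,\cdot)\|^q_{L_p(\bR^d)}\,dt .
$$
Gronwall's inequality gives \eqref{main}. Solvability follows by the method of continuity from that of the heat equation \cite{Kr07b}. The theorem is proved.
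\end{proof}

We record that global estimates localize. Suppose that
$$
\|u_{xx}\|_{L_p}\le N\|L_au\|_{L_p}+N_1\|u_{x^dx^d}\|_{L_p}\qquad(u\in\cC),
$$
where $N_1\ge0$. Then the usual argument with cut-off functions and interpolation gives, for $r<R\le1$,
\begin{equation}\label{loc}
\|v_{xx}\|_{L_p(Q_r)}\le N\big\||L_av|+N_1|v_{x^dx^d}|+|v|\big\|_{L_p(Q_R)} .
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{s4}

The following standard lemma is also used in section \ref{s6}.

\begin{lemma}\label{freeze}
Let $a_0$ be a constant matrix as in Assumption \ref{A1}, $u\in W^{1,2}_2(Q_r)$, and $g=L_{a_0}u$. There is $H\in\bS$ such that, for all $\theta\in(0,1/2]$,
$$
|H|\le N([u_{xx}]_r+[g]_r),\qquad[u_{xx}-H]_{\theta r}\le N\theta[u_{xx}]_r+N\theta^{-(d+2)/2}[g]_r,
$$
where $N=N(d,\delta)$.
\end{lemma}

\begin{proof}
Let $w\in\mathring W^{1,2}_2((0,r^2)\times\bR^d)$ solve $L_{a_0}w=gI_{Q_r}$, so that $[w_{xx}]_r\le N[g]_r$. The entries of $(u-w)_{xx}$ solve the homogeneous equation in $Q_r$. Take $H=(u-w)_{xx}(0)$ and use the interior estimates for that equation.
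\end{proof}

For $H\in\bS$, put
\begin{equation}\label{poly}
P^H(t,x)=\tfrac12H_{ij}x^ix^j-t\,a_0^{ij}H_{ij},
\end{equation}
so that $L_{a_0}P^H=0$ and $P^H_{xx}=H$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T4}, it suffices to verify (E) and (R) for $\cA(S,\eps)$. For small $\eps=\eps(d,\delta)$, condition (E) follows by perturbation from the case of constant coefficients. We prove (R) by induction on $d$. Fix $p\in(2,\infty)$ and a smooth $a\in\cA(S,\eps)$, and set $a_0=a(0)$. In this proof $N$ depends only on $d$ and $\delta$, while $N_p$ may also depend on $p$.

\smallskip\noindent\textbf{Step 1.} We claim that for each $H\in\bS$ there is a smooth $u^H$ such that
\begin{equation}\label{corr}
L_au^H=0\ \text{ in }Q_1,\qquad[u^H_{xx}-H]_1\le N\eps|H|,\qquad\|u^H_{xx}\|_{L_p(Q_1)}\le N_p|H| .
\end{equation}
It is enough to find, for each pair $(i,j)$, a function $\phi^{ij}$ with
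$$
L_a\phi^{ij}=a_0^{ij}-a^{ij}\ \text{ in }Q_1,\qquad[\phi^{ij}_{xx}]_1\le N\eps,\qquad\|\phi^{ij}_{xx}\|_{L_p(Q_1)}\le N_p,
$$
and to put $u^H=P^H+H_{ij}\phi^{ij}$.

Let $A=\cl{S_{ij}}\setminus\{0\}$. If $A$ is empty, we take a function of $t$ alone. If $i=j$ and $S_{ii}=\{i\}$, we take a function of $x^i$ alone, with second derivative $(a_0^{ii}-a^{ii})/a^{ii}$.

In the remaining case $A$ omits $i$ or $j$, because $S$ has no feedback. On functions of $t$ and $x^k$, $k\in A$, the operator $L_a$ acts as a parabolic operator in fewer than $d$ space variables. Its coefficients depend only on these variables, since $\cl{S_{ij}}$ is closed, and its pattern has no feedback. The function $a_0^{ij}-a^{ij}$ also depends only on these variables. Multiply it by a cut-off function of these variables equal to $1$ on $Q_1$, and solve the lower-dimensional equation with zero data at $t=4$. The required bounds follow from (E) and from \eqref{glob}, which is available by the induction hypothesis. This case does not occur for $d=1$.

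\smallskip\noindent\textbf{Step 2.} Let $M$ be the least constant such that
$$
(|v_{xx}|^p)^{1/p}_{Q_{r/2}(z)}\le M(|v_{xx}|^2)^{1/2}_{Q_r(z)}
$$
for all $z$, all $r\le1$, and all smooth solutions of $L_av=0$ in $Q_r(z)$. Since $a$ is smooth, $M$ is finite. We show that $M\le N_p$.

Step 1 applies to all translates and dilates of $a$. So we may consider a solution $v$ in $Q_1$ with $[v_{xx}]_1=1$. Let $z_0\in\bar Q_{1/2}$ and $\theta\le1/4$. Apply Lemma \ref{freeze} in $Q_{1/2}(z_0)$ with $g=(a_0-a)^{ij}v_{x^ix^j}$. Together with \eqref{corr}, it gives $H$ with $|H|\le N$ and
$$
(|v_{xx}-u^H_{xx}|^2)^{1/2}_{Q_\theta(z_0)}\le\eta:=N\theta+N\eps\theta^{-(d+2)/2} .
$$
The function $v-u^H$ is again a solution. Hence
$$
(|v_{xx}|^p)^{1/p}_{Q_{\theta/2}(z_0)}\le M\eta+N_p\theta^{-(d+2)/p} .
$$
The cylinder $Q_{1/2}$ is covered by at most $N\theta^{-d-2}$ cylinders of this form. Therefore
$$
M\le N\eta M+N_p\theta^{-(d+2)/p},
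$$
where the constant $N$ does not depend on $p$. Choose $\theta$ and then $\eps$, depending only on $d$ and $\delta$, so that $N\eta\le1/2$. Then $M\le N_p$.

Finally, (E) and \eqref{loc} give $\|v_{xx}\|_{L_2(Q_{3/4})}\le N\sup_{Q_1}|v|$ for solutions in $Q_1$. With the bound on $M$ and a covering argument, this proves (R).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

We begin with a lemma that turns H\"older estimates for a derivative of a solution into a bound for that derivative.

\begin{lemma}\label{interp}
Let $R<1$ and let $w$ be bounded in $Q_R$. Suppose that, for all $r<r'\le R$, $0<\sigma\le r'-r$, and $(t,x)\in Q_r$,
\begin{gather}
\osc_{B_\sigma(x)}w(t,\cdot)\le N_0\Big(\frac\sigma{r'-r}\Big)^\alpha\Big(1+\sup_{Q_{r'}}|w|\Big),\label{h1}\\
\inf_{B_\sigma(x)}|w(t,\cdot)|\le N_0\sigma^{-n},\label{h2}
\end{gather}
where $\alpha>0$ and $n\ge0$. Then $\sup_{Q_r}|w|\le N(N_0,\alpha,n)(R-r)^{-n}$ for all $r<R$.
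\end{lemma}

\begin{proof}
Take $\sigma$ to be a small multiple of $r'-r$. Then
$$
\sup_{Q_r}|w|\le2^{-n-1}\sup_{Q_{r'}}|w|+N(r'-r)^{-n} .
$$
Iterate along the radii $R-2^{-k}(R-r)$, $k\ge0$.
\end{proof}

If $|v|\le1$ in $Q_1$, then \eqref{h2} holds for every spatial derivative $w$ of $v$ of order $n$. This follows from the mean value theorem for finite differences. It remains true when $w$ is multiplied by a bounded function.

\begin{proof}[Proof of Theorem \ref{T3}]
We verify (R). Let $a\in\cA(S,\infty)$ be smooth, and let $L_av=0$ and $|v|\le1$ in $Q_1$. All bounds below hold in $Q_r$ for every $r<1$, with constants depending only on $d$, $\delta$, $r$, and $p$. We may assume that $p>d+1$.

\smallskip\noindent\textbf{Step 1.} Let $m=d$ and let $a$ be diagonal. Fix $i$. Put $w=v_{x^ix^i}$ if $a^{ii}=a^{ii}(t)$, and $w=a^{ii}v_{x^ix^i}$ if $a^{ii}=a^{ii}(x^i)$, with no summation. In both cases the operator $v\mapsto w$ commutes with $L_a$, so $L_aw=0$. The Krylov--Safonov estimate gives \eqref{h1}, and Lemma \ref{interp} bounds $w$. Thus $\Delta v$ is bounded, and (R) follows from the interior $L_p$ estimate for the Laplacian. By Theorem \ref{T4}, applied to the class of these diagonal matrices, they satisfy \eqref{glob} and hence \eqref{loc} with $N_1=0$.

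\smallskip\noindent\textbf{Step 2.} Let $m=d$. By regrouping the sums $a^{ij}+a^{ji}$, we may assume that $a^{ij}=a^{ij}(t,x^i)$ for all $i,j$. For $J\subset\{1,\dots,d\}$ put $D^J=\prod_{i\in J}D_i$. We prove that $D^Jv$ is bounded, by downward induction on $|J|$.

Let $w=D^Jv$. Since $a^{ij}$ depends on no spatial variable other than $x^i$,
$$
w_t+\sum_{i\in J}\sum_jD_i(a^{ij}D_jw)+\sum_{i\notin J}\sum_ja^{ij}D_{ij}w=0 .
$$
For $i\notin J$ and $j\in J$ we have $a^{ij}D_{ij}w=D_j(a^{ij}D_iw)$. Therefore
\begin{equation}\label{mixed}
w_t+\sum_{i,j\in J}D_i(a^{ij}D_jw)+\sum_{i\notin J}a^{ii}D_{ii}w=\sum_{i\in J}D_ig^i+h,
\end{equation}
where
$$
g^i=-\sum_{j\notin J}(a^{ij}+a^{ji})D^{J\cup\{j\}}v,\qquad h=-\sum_{i,j\notin J,\ i\ne j}a^{ij}D^{J\cup\{i,j\}}v .
$$
The functions $g^i$ and $h$ are bounded by the induction hypothesis. They vanish when $|J|=d$.

For each $i\notin J$ with $a^{ii}=a^{ii}(x^i)$, make the bi-Lipschitz change of variable $dy^i=dx^i/a^{ii}$. It turns $a^{ii}D_{ii}$ into $D_{y^i}\big((a^{ii})^{-1}D_{y^i}\big)$ and does not affect the derivatives $D_j$, $j\in J$. For the other $i\notin J$, the term $a^{ii}(t)D_{ii}w$ is already a divergence. So \eqref{mixed} becomes a uniformly parabolic equation in divergence form with bounded data. The De Giorgi--Nash estimate gives \eqref{h1}, and Lemma \ref{interp} completes the induction.

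In particular, $v_{x^ix^j}$ is bounded for $i\ne j$. Hence $v_t+\sum_ia^{ii}v_{x^ix^i}$ is bounded, and (R) follows from Step 1.

\smallskip\noindent\textbf{Step 3.} Let $d>m$, and assume (R) for the pattern $(S_{ij})_{i,j<d}$. The matrix $a$ does not depend on $x^d$, so $v_{x^dx^d}$ solves the homogeneous equation. It is bounded by the Krylov--Safonov estimate and Lemma \ref{interp}.

For $u\in\cC$, apply \eqref{glob} in dimension $d-1$ for each fixed $x^d$, and integrate in $x^d$. This gives
$$
\|u_{xx}\|_{L_p}\le N\|L_au\|_{L_p}+N\sum_{j\le d}\|u_{x^jx^d}\|_{L_p} .
$$
For $j<d$, the Calder\'on--Zygmund estimate in the variables $x^j,x^d$ and scaling yield
$$
\|u_{x^jx^d}\|_{L_p}\le\eta\|u_{x^jx^j}\|_{L_p}+N\eta^{-1}\|u_{x^dx^d}\|_{L_p}\qquad(\eta>0).
$$
Hence $\|u_{xx}\|_{L_p}\le N\|L_au\|_{L_p}+N\|u_{x^dx^d}\|_{L_p}$, and (R) follows from \eqref{loc}. By induction on $d-m$ and Theorem \ref{T4}, the first assertion is proved.

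\smallskip\noindent\textbf{Step 4.} Let $S_{ii}\subset\{0\}$ for $i\le m$. We verify (E). Each $a^{ij}$ is now independent of at least one of $x^i$ and $x^j$. Take $k=d$ if $d>m$, and any $k$ if $d=m$. For $u\in\cC$ and all $i,j$, with no summation,
$$
\int a^{ij}u_{x^ix^j}u_{x^kx^k}\,dz=\int a^{ij}u_{x^ix^k}u_{x^jx^k}\,dz .
$$
This is trivial if $k\in\{i,j\}$. Otherwise $a^{ij}$ is independent of $x^k$, and we integrate by parts twice. Also $\int u_tu_{x^kx^k}\,dz=\frac12\int u_{x^k}^2(0,x)\,dx\ge0$. Testing $L_au$ with $u_{x^kx^k}$, we get $\delta\|u_{xx^k}\|_{L_2}\le\|L_au\|_{L_2}$.

For $d=m$ this proves (E). For $d>m$, we move the terms containing $u_{x^jx^d}$ to the right-hand side and use induction on $d$. Theorem \ref{T4} gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

Throughout this section $S$ has feedback. We may assume that $\eps$ is smaller than any prescribed constant depending only on $d$.

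A \emph{link} is a pair $(e,A)$, where $e=(k,l)$ and $\emptyset\ne A\subset S_{kl}$. We write $e\subset B$ if $k,l\in B$. A sequence of links $(e_1,A_1),\dots,(e_n,A_n)$ is a \emph{circuit} if
\begin{equation}\label{circ}
e_{r+1}\subset A_1\cup\dots\cup A_r\quad(1\le r<n),\qquad e_1\subset A_1\cup\dots\cup A_n,
\end{equation}
and $A_1\cup\dots\cup A_n$ has at least two elements.

\begin{lemma}\label{minimal}
There is a circuit $(e_1,A_1),\dots,(e_m,A_m)$ with pairwise disjoint sets $A_r$ such that every circuit made of these links, with repetitions allowed, uses all of them. Moreover, one of the following holds:
\begin{itemize}
\item[(I)] $m=1$, $e_1=(i,i)$, and $A_1=\{0,i\}$;
\item[(II)] no $A_r$ contains $0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\{0,i\}\subset S_{ii}$ for some $i$, we have (I). Otherwise, let $(i,j)$ satisfy \eqref{fb}. Then $\cl{S_{ij}}$ contains at least two spatial indices. Start with the link $((i,j),S_{ij}\setminus\{0\})$. Append links $(e,S_e\setminus\{0\})$, with $e$ contained in the current union, for as long as this enlarges the union. The final union is $\cl{S_{ij}}\setminus\{0\}$, so we obtain a circuit satisfying (II).

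Take a shortest circuit satisfying (II), of length $m$. Each $A_r$ contains an index outside the preceding sets, since otherwise that link could be deleted. Replace $A_r$ by $A_r\setminus(A_1\cup\dots\cup A_{r-1})$. The result is a circuit with disjoint sets. Deleting later repetitions of a link from a circuit leaves a circuit. So, by minimality, every circuit made of our links uses all $m$ of them.
\end{proof}

Fix these links and put $A=A_1\cup\dots\cup A_m$. Let $a_0\in\bS$ be close to $I$. Take real functions $\beta_r\in C_0^\infty(\bR^{A_r}\setminus\{0\})$ supported in the unit cube, and regard them as functions on $\bR^{d+1}$. For $s=(s_1,\dots,s_m)$ define the matrix $\beta$ by
$$
\beta^{kl}=\sum_{r:\,e_r=(k,l)}s_r\beta_r .
$$
It vanishes near the origin and outside the union of slabs
$$
\Sigma=\bigcup_{k=0}^d\{|x^k|\le1\} .
$$

For $e=(k,l)$, let $R_e=D_{kl}L_{a_0}^{-1}$ be the parabolic singular integral with symbol
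$$
\frac{\xi^e}{h(\xi)},\qquad\xi^e=\xi_k\xi_l,\qquad h(\xi)=a_0^{ij}\xi_i\xi_j-\mathrm i\,\xi_0 .
$$
Let $R$ be the matrix of these operators. Its kernel is smooth off the origin and parabolically homogeneous of degree $-d-2$. A parabolic ball of radius $\rho\ge1$ meets $\Sigma$ in a set of measure at most $N\rho^{d+1}$.

Let $\|\cdot\|_*$ be the norm of the parabolic H\"older space $C^{1/4,1/2}(\bR^{d+1})$. If $\|f\|_*<\infty$ and $f$ is supported in $\Sigma$, the integral defining $Rf$ converges absolutely at infinity. The Schauder estimate for the local part and the bound on the kernel then give
$$
\|Rf\|_*\le N\|f\|_*,\qquad|Rf(z)|\le\frac{N\|f\|_*}{1+\operatorname{dist}(z,\Sigma)},
$$
with the parabolic distance. In particular, $[Rf]_\rho\le N\rho^{-1/2}\|f\|_*$ for $\rho\ge1$.

By cutting $f$ off at infinity and passing to the limit, we see that $Rf=\phi_{xx}$ for a solution $\phi$ of $L_{a_0}\phi=f$. If $f$ depends only on some of the variables, then $R_ef$ is the corresponding singular integral in those variables. That is, its symbol is obtained by setting the other frequencies equal to zero. In particular, $R_{(k,l)}f=0$ if $f$ is independent of $x^k$ or of $x^l$.

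For small $s$ and $H\in\bS$, we solve
\begin{equation}\label{neu}
f=-\sum_rs_r\beta_r\,(H_{e_r}+R_{e_r}f)
\end{equation}
by the Neumann series. Put $G^H=Rf$ and $u^H=P^H+\phi$, with $P^H$ from \eqref{poly}. Then
\begin{equation}\label{single}
L_{a_0+\beta}u^H=0,\qquad u^H_{xx}=H+G^H,
\end{equation}
\begin{equation}\label{Gest}
\|G^H\|_*+\sup_{\rho\ge1}\rho^{1/2}[G^H]_\rho\le N|s||H|,
\end{equation}
where $N$ depends on the functions $\beta_r$. Thus the Hessian of $u^H$ is close to $H$ on average at large scales. At the origin it equals
$$
\cT H:=H+G^H(0) .
$$

\begin{lemma}\label{eig}
There are a matrix $a_0$ arbitrarily close to $I$, and functions $\beta_r$ as above, such that for suitable arbitrarily small $s$ the linear map $\cT:\bS\to\bS$ has an eigenvalue of modulus greater than one.
\end{lemma}

\begin{proof}
For $E\in\bS$, the map $H\mapsto H_eE$ on $\bS$ has trace $E_e$. Hence the Neumann series for \eqref{neu} gives
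$$
\tr\cT-\dim\bS=\sum_{n\ge1}(-1)^n\sum_{r_1,\dots,r_n}s_{r_1}\cdots s_{r_n}\big(R_{e_{r_1}}\beta_{r_n}R_{e_{r_n}}\cdots\beta_{r_2}R_{e_{r_2}}\beta_{r_1}\big)(0).
$$
A term vanishes unless the links numbered $r_1,\dots,r_n$ satisfy \eqref{circ}. If they do, and their union is a single index $k$, each operator in the term acts as multiplication by $1/a_0^{kk}$. The term then vanishes because $\beta_{r_1}(0)=0$. So only circuits contribute, and Lemma \ref{minimal} gives
\begin{equation}\label{trace}
\tr\cT-\dim\bS=s_1\cdots s_m\,(C+O(|s|)) .
\end{equation}
If $C\ne0$, this is positive for suitable small $s$, and the lemma follows.

We now compute $C$. Write $\beta_r(z)=\int_{\bR^{A_r}}e^{\mathrm i\xi\cdot z}\hat\beta_r(\xi)\,d\xi$. Since the sets $A_r$ are disjoint,
$$
C=(-1)^m\int_{\bR^A}\sigma(\xi)\prod_r\hat\beta_r(\xi|_{A_r})\,d\xi,\qquad
\sigma(\xi)=\frac{\prod_r\xi^{e_r}}{h(\xi)}\sum_\pi\prod_{n=1}^{m-1}\frac1{h(\xi_{\pi,n})} .
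$$
Here $\pi$ runs over the permutations of the links that form circuits, and $\xi_{\pi,n}$ is the projection of $\xi$ onto the coordinates in $A_{\pi(1)}\cup\dots\cup A_{\pi(n)}$. Each summand of $\sigma$ is a product of symbols of the operators $R_e$, so $\sigma$ is bounded.

Suppose that $C=0$ for all choices of the $\beta_r$ and all $a_0$ near $I$. The restriction on the size of the supports can be removed by a dilation, under which $\sigma$ is invariant. So the Fourier transform of $\sigma$, a distribution of order at most $d+2$, vanishes on $\prod_r(\bR^{A_r}\setminus\{0\})$. Choose $k_r\in A_r$ and put $\nu=d+3$. The function $\prod_r(x^{k_r})^\nu$ vanishes on the support of this distribution together with its derivatives up to order $d+2$. It therefore annihilates the distribution \cite[Theorem 2.3.3]{H}. Hence
\begin{equation}\label{ident}
\prod_r\partial_{\xi_{k_r}}^{\,\nu}\,\sigma=0 .
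\end{equation}
This is an identity between rational functions of $(a_0,\xi)$. So it holds for every $a_0\in\bS$, positive definite or not, wherever the denominators do not vanish.

In case (I), $\sigma=\xi_i^2/(a_0^{ii}\xi_i^2-\mathrm i\xi_0)$, and \eqref{ident} is false for $k_1=0$.

In case (II), let $l=|A|\ge2$, and choose $a_0$ so that on $\bR^A$
$$
h(\xi)=\sum_{k\in A}\theta_k\xi_k^2-\Big(\sum_{k\in A}\xi_k\Big)^2,\qquad\sum_{k\in A}\theta_k=l^2 .
$$
Here each $\theta_k$ is close to $l$ but different from $l$. At $\xi^*=(1,\dots,1)$ we have
$$
h(\xi^*)=0,\qquad\partial_{\xi_k}h(\xi^*)=2(\theta_k-l)\ne0 .
$$
If $\xi^*$ is projected onto $j$ coordinates, $0<j<l$, the value of $h$ is close to $j(l-j)$ and hence positive. So near $\xi^*$ we have $\sigma=\psi/h$, where $\psi$ is smooth and $\psi(\xi^*)>0$. The left-hand side of \eqref{ident} is then
$$
\pm(m\nu)!\,\psi\,h^{-m\nu-1}\prod_r(\partial_{\xi_{k_r}}h)^\nu+O(|h|^{-m\nu}),
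$$
which is unbounded near $\xi^*$. This contradiction proves the lemma.
\end{proof}

Fix $a_0$, $\beta_r$, and $s$ as in Lemma \ref{eig}, with $s$ so small that
\begin{equation}\label{small}
|a_0-I|+\sum_r|s_r|\sup|\beta_r|\le\eps,\qquad\sup|G^H|\le\eps|H| .
\end{equation}
For a large $\lambda$, put
$$
a(z)=a_0+\sum_{n\ge1}\beta(\lambda^{2n-1}z) .
$$
For each $r$, the functions $\beta_r(\lambda^{2n-1}z)$ have disjoint supports. So $|a-I|\le\eps$, and $a^{ij}$ depends only on the variables in $S_{ij}$. Since $\beta$ vanishes near the origin, we also have
\begin{equation}\label{self}
a(\lambda^{-2}z)=a(z)\qquad(z\in Q_1).
\end{equation}
From now on, the constants $N$ do not depend on $\lambda$ or $\eta$.

\begin{lemma}\label{step}
For every $\eta>0$ there are arbitrarily large $\lambda$ with the following property. Let $u\in W^{1,2}_2(Q_1)$ satisfy $L_au=0$, let $H\in\bS$, and put $E=[u_{xx}-H]_1$. Then there is $\tilde H\in\bS$ such that
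$$
|\tilde H-\cT H|\le NE+\eta|H|,\qquad[u_{xx}-\tilde H]_{\lambda^{-2}}\le\eta(E+|H|).
$$
\end{lemma}

\begin{proof}
Put $v^H(z)=\lambda^{-2}u^H(\lambda z)$. The function $a(z)-a_0-\beta(\lambda z)$ is supported in $\lambda^{-3}\Sigma$. So, by \eqref{single},
\begin{equation}\label{resid}
[L_av^H]_\rho\le N(\lambda^3\rho)^{-1/2}|H|\qquad(\rho\ge\lambda^{-3}).
\end{equation}
Let $\theta\in(0,1/2]$ be chosen below, and let $\lambda^2=\theta^{-n}$ with a large integer $n$. We define matrices $H_0=H,H_1,\dots,H_n$ successively, and put
$$
E_k=[u_{xx}-v^{H_k}_{xx}]_{\theta^k},\qquad\omega_k=(\lambda^3\theta^k)^{-1/2} .
$$
Given $H_k$, apply Lemma \ref{freeze} in $Q_{\theta^k}$ to $w=u-v^{H_k}$. By \eqref{small} and \eqref{resid},
$$
[L_{a_0}w]_{\theta^k}\le N\eps E_k+N\omega_k|H_k| .
$$
Let $H'$ be the matrix given by that lemma, and set $H_{k+1}=H_k+H'$. Since $|v^{H'}_{xx}-H'|\le\eps|H'|$, we obtain
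$$
|H_{k+1}-H_k|\le N(E_k+\omega_k|H_k|),
$$
$$
E_{k+1}\le N(d)\big(\theta+\eps\theta^{-(d+2)/2}\big)E_k+N\theta^{-(d+2)/2}\omega_k|H_k| .
$$
Fix $\theta=\theta(d)$ so that, for $\eps$ small depending only on $d$, the coefficient of $E_k$ in the last line is at most $1/2$.

Let $M=\max_{k\le n}|H_k|$. Since $\sum_{k\le n}\omega_k\le N\lambda^{-1/2}$, summation gives
$$
\max_{k\le n}|H_k-H|\le NE_0+N\lambda^{-1/2}M,\qquad E_n\le2^{-n}E_0+N\lambda^{-1/2}M .
$$
By \eqref{Gest}, $E_0\le E+N\lambda^{-1/2}|H|$. Hence $M\le N(E+|H|)$ for large $\lambda$. The H\"older bound in \eqref{Gest} shows that
$$
|v^{H_n}_{xx}-\cT H_n|\le N\lambda^{-1/2}M\quad\text{in }Q_{\lambda^{-2}} .
$$
The assertion follows with $\tilde H=\cT H_n$, once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\bS=V_1\oplus V_2$, where $V_1\ne\{0\}$ and $V_2$ are the invariant subspaces of $\cT$ for the eigenvalues of modulus greater than one and at most one. There are numbers $\mu_1>\mu_2>1$ and norms on these subspaces such that
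$$
\|\cT H\|\ge\mu_1\|H\|\ \text{ on }V_1,\qquad\|\cT H\|\le\mu_2\|H\|\ \text{ on }V_2 .
$$
Denote the components of $H$ by $H^{(1)}$ and $H^{(2)}$. Call a pair $(H,E)$ \emph{good} if
$$
\|H^{(2)}\|\le\|H^{(1)}\|,\qquad E\le\sqrt\eta\,\|H^{(1)}\| .
$$
Suppose that the pair $(H,E)$ in Lemma \ref{step} is good, and put $\tilde E=[u_{xx}-\tilde H]_{\lambda^{-2}}$. Then
$$
\|\tilde H^{(1)}\|\ge(\mu_1-N\sqrt\eta)\|H^{(1)}\|,\qquad\|\tilde H^{(2)}\|\le(\mu_2+N\sqrt\eta)\|H^{(1)}\|,
$$
and $\tilde E\le N\eta\|H^{(1)}\|$. Fix $\eta$ so small that these inequalities make $(\tilde H,\tilde E)$ good, with $\|\tilde H^{(1)}\|\ge\mu_2\|H^{(1)}\|$. We also require $\sqrt\eta\,\|H^{(1)}\|\le|H|/2$ for all $H\in\bS$.

Take $H\in V_1$ with $\|H\|=1$. Since $\eps$ is small, perturbation of the heat equation gives a function $\phi\in\mathring W^{1,2}_2\cap\mathring W^{1,2}_{d+3}$ on $(0,1)\times\bR^d$ with
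$$
L_a\phi=(a_0-a)^{ij}H_{ij}I_{Q_1} .
$$
The right-hand side is supported in $Q_1\cap\lambda^{-1}\Sigma$, so $[\phi_{xx}]_1\le N\lambda^{-1/2}$. Thus $u=P^H+\phi$ solves $L_au=0$ in $Q_1$, and the pair $(H,[u_{xx}-H]_1)$ is good for large $\lambda$. Fix such a $\lambda$, as in Lemma \ref{step}.

By \eqref{self}, the function $\lambda^4u(\lambda^{-2}z)$ solves the same equation in $Q_1$. So we can apply Lemma \ref{step} repeatedly. We obtain $c_0>0$ such that
$$
[u_{xx}]_{\lambda^{-2n}}\ge c_0\,\mu_2^n\qquad(n\ge0).
$$
Choose $p_*\ge d+3$ with $\mu_2^{p_*}\ge\lambda^{2(d+2)}$. By H\"older's inequality, $\|u_{xx}\|_{L_{p_*}(Q_{\lambda^{-2n}})}$ does not tend to zero. Hence
\begin{equation}\label{notLp}
u_{xx}\notin L_{p_*}(Q_r)\quad\text{for every }r\in(0,1].
\end{equation}

Let $\zeta\in C_0^\infty((-1,1)\times B_1)$ equal $1$ near the origin, and put $f=L_a(\zeta u)$. Since $u\in W^{1,2}_{d+3}(Q_1)$, the functions $u$ and $u_x$ are bounded. So $f$ is bounded and has compact support.

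Suppose that $\tilde u\in\mathring W^{1,2}_{q,p}((0,1)\times\bR^d)$ solves $L_a\tilde u=f$ for some $p,q\in[p_*,\infty)$. Then $\tilde u-\zeta u$ is locally in $W^{1,2}_{d+1}$ and solves the homogeneous equation. It vanishes at $t=1$ and tends to zero uniformly as $|x|\to\infty$. By the Aleksandrov--Krylov maximum principle, $\tilde u=\zeta u$. This contradicts \eqref{notLp}. The theorem is proved.
\end{proof}

\end{document}
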